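\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\S{\mathcal{S}}
\def\wt{\widetilde}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}

\title{Regularized representations of Jacobi functions and positivity of Kronrod and Cotes numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{\small\textbf{Abstract.} The zeros of the Jacobi polynomial $P_n^{(\alpha,\beta)}$ carry two classical quadrature formulas whose positivity domains have been known only in part. We determine both domains in the quadrant $\alpha,\beta\ge-1/2$. The Gauss--Kronrod formula for the Jacobi weight has real nodes and positive weights for every $n$ if and only if $\max(\alpha,\beta)\le5/2$ and $|\alpha-\beta|\le2$. The Cotes numbers for the constant weight are positive for every $n$ if and only if $\max(\alpha,\beta)\le3/2$. The proofs rest on regularized Stieltjes representations, with nonnegative densities, for the Jacobi function of the second kind and for two factors of its modulus.}
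\end{center}

\bigskip
Keywords: \emph{Gauss--Kronrod quadrature, Stieltjes polynomial, Cotes numbers, Jacobi function of the second kind, generalized Stieltjes transform, Hadamard finite part}

\bigskip
MSC2020: 65D32, 33C45, 33C05, 44A15

\section{Introduction}

Let $w(t)=t^\alpha(1-t)^\beta$, $\alpha,\beta>-1$, be the Jacobi weight on $(0,1)$, and let $p=p_n$ be the positive multiple of $P_n^{(\alpha,\beta)}(1-2t)$ with $\int_0^1p^2w\,dt=1$. We denote its zeros by $x_1<\dots<x_n$ and the corresponding Gauss weights by $\lambda_j$, and we set
$$
a=\alpha-\tfrac12,\qquad b=\beta-\tfrac12,\qquad \sigma=\tfrac12(a+b),\qquad N=n+1+\sigma.
$$
A tilde marks the counterpart of an object under the interchange of $\alpha$ and $\beta$. By Rodrigues' formula, the function of the second kind is a generalized Stieltjes transform of a beta density:
\begin{equation}\label{eq:Q}
Q(z)=\frac1{\sqrt{2\pi}}\int_0^1\frac{p(t)w(t)}{t-z}\,dt=C\int_0^1\frac{t^{n+\alpha}(1-t)^{n+\beta}}{(t-z)^{n+1}}\,dt,
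\end{equation}
where $C>0$ and $C^2=Nn!\,\Gamma(n+\alpha+\beta+1)/[\pi\Gamma(n+\alpha+1)\Gamma(n+\beta+1)]$.

The Stieltjes polynomial $E$ has degree $n+1$ and satisfies $\int_0^1t^kpEw\,dt=0$ for $0\le k\le n$. The Gauss--Kronrod formula is the interpolatory formula for the weight $w$ whose nodes are the $2n+1$ zeros of $pE$. We call it \emph{positive} if these nodes are real and distinct and all its weights are positive. The question of when this happens goes back to Stieltjes; its history is told in \cite{Monegato82,Notaris}.

For $\alpha=\beta$, Szeg\H{o} \cite{Szego35} proved that the zeros of $p$ and $E$ interlace if $-1/2<\alpha\le3/2$, and Monegato \cite{Monegato78} proved positivity for $|\alpha|\le1/2$. Quadratic transformations give some information on the lines $\beta=\pm1/2$. The two-parameter problem was posed by Gautschi and Notaris \cite{GN}, who computed the admissible regions for $n\le10$. The closest results to ours are due to Peherstorfer and Petras \cite{PP00,PP03}. For $0\le\alpha,\beta<5/2$ they found the asymptotics, as $n\to\infty$, of $E$ and of the weights on compact subsets of the open interval. They also proved that $E$ has nonreal zeros for large $n$ if $\min(\alpha,\beta)\ge0$ and $\max(\alpha,\beta)>5/2$. This leaves open the behavior near the endpoints and for each fixed $n$. We show that for $\alpha,\beta\ge-1/2$ the formula is positive for every $n$ exactly in the hexagon
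\begin{equation}\label{eq:hexagon}
-\tfrac12\le\alpha,\beta\le\tfrac52,\qquad|\alpha-\beta|\le2.
\end{equation}
Our main concern is the case $\alpha\ne\beta$. There one endpoint can spoil the weights near the other, and this produces the slanted sides of the hexagon.

The second problem concerns the Cotes numbers
\begin{equation}\label{eq:cotes}
\int_0^1\frac{p(t)\,dt}{(t-x_j)p'(x_j)},\qquad j=1,\ldots,n.
\end{equation}
Fej\'er \cite{Fejer} proved their positivity for the Chebyshev nodes. Szeg\H{o} \cite[Theorem~15.4]{SzegoBook} showed that the corresponding quadrature process diverges for some continuous function if $\max(\alpha,\beta)>3/2$. Askey raised the problem of finding all pairs $(\alpha,\beta)$ for which the numbers (\ref{eq:cotes}) are always positive. The known cases include the diagonal $\alpha=\beta\le3/2$, some other segments, and the triangle $\alpha,\beta\ge0$, $\alpha+\beta\le1$; see \cite{Askey72,Askey79,AskeyFitch} and the account in \cite{Gautschi}. We prove that for $\alpha,\beta\ge-1/2$ Szeg\H{o}'s obstruction is the only one.

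The method comes from the paper \cite{KL} of Karp and L\'opez. They extend Stieltjes and Laplace representations of hypergeometric functions past the range of convergence by splitting off a Taylor polynomial. The density that remains is nonnegative, and inequalities follow. We apply this device to $Q$ and to
$$
D(t)=|Q(t+i0)|^2,\qquad0<t<1,
$$
for which the natural Stieltjes integral diverges when $\alpha>3/2$ or $\beta>3/2$.

In Section~2 we reduce both problems to one inequality, decompose the quadrature weights into a main term and two endpoint terms, and factorize $D$. Section~3 contains the positivity results, Theorems~\ref{th:kronrod} and \ref{th:cotes}. Section~4 shows that (\ref{eq:hexagon}) cannot be enlarged within the quadrant. The facts about Jacobi functions that we need are listed as Properties~1--7 in the Appendix.

\section{Representations of the quadrature weights}

\subsection{Reduction to one inequality}

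For a positive function $v$ on $(0,1)$ define $I_j[v]$ and $\rho_j[v]$ by
\begin{equation}\label{eq:rho}
I_j[v]=\frac1{\sqrt{2\pi}}\int_0^1\frac{p(t)w(t)v(t)}{t-x_j}\,dt=Q(x_j)v(x_j)\bigl(1+\rho_j[v]\bigr).
\end{equation}
Since $\lambda_j=\sqrt{2\pi}\,Q(x_j)/p'(x_j)$, the interpolatory formula for the weight $wv$ with nodes $x_j$ has the coefficients $\lambda_jv(x_j)(1+\rho_j[v])$. Thus the numbers (\ref{eq:cotes}) are positive if and only if $\rho_j[1/w]>-1$ for all $j$. The Gauss--Kronrod formula obeys a criterion of the same kind. It is known in substance (cf.\ \cite{Monegato82,Peherstorfer}), and we prove it in the form needed here.

\begin{lemma}\label{lm:criterion}
Put $\rho_j=\rho_j[1/D]$. The Gauss--Kronrod formula is positive if and only if $\rho_j>-1$ for all $j$. In that case the zeros of $p$ and $E$ interlace.
\end{lemma}
\textbf{Proof.} Let $E$ be the polynomial part of $1/Q$ at infinity. Then
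\begin{equation}\label{eq:EQ}
\frac1{\sqrt{2\pi}}\int_0^1\frac{p(t)E(t)w(t)}{t-z}\,dt=E(z)Q(z)-1,
\end{equation}
because the left side minus $EQ$ is a polynomial that tends to $-1$. The right side is $O(z^{-n-2})$, so $E$ is the Stieltjes polynomial. Property~1 and Cauchy's formula give
$$
E(z)-\frac1{Q(z)}=\frac1{\sqrt{2\pi}}\int_0^1\frac{p(t)w(t)\,dt}{D(t)(t-z)},\qquad\text{so that}\quad E(x_j)Q(x_j)=2+\rho_j.
$$
In particular, $E(x_j)/p'(x_j)$ has the sign of $2+\rho_j$. If the nodes are distinct, then by (\ref{eq:EQ}) the weight at $x_j$ is $\lambda_j(1+\rho_j)/(2+\rho_j)$, and the weight at a zero $\zeta$ of $E$ is $-\sqrt{2\pi}/[p(\zeta)E'(\zeta)]$.

Suppose that all $\rho_j>-1$. The function $E/p$ has positive residues and behaves like $-\sqrt{2\pi}z$ at infinity. Hence it has a negative derivative and exactly one zero on each of the $n+1$ intervals cut out by its poles, and all the weights are positive. Conversely, if the formula is positive, then $p/E$ has negative residues and so a positive derivative. This gives $2+\rho_j>0$, and positivity of the weight at $x_j$ gives $1+\rho_j>0$. $\hfill\square$

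\subsection{Decomposition of the weights}

From here to the end of subsection~3.1 we assume that
\begin{equation}\label{eq:generic}
n\ge3,\qquad-1<a,b<2,\qquad2\alpha,2\beta\notin\Z.
\end{equation}
We write $\L$ for the Laplace transform. By Property~3,
$$
q(s):=(1+s)^{-\beta}Q(-s)=\L\omega(s)\quad\text{with}\quad\omega\ge0,
$$
and the moments $\omega_\mu=\int_0^\infty y^\mu\omega(y)dy$ are ratios of gamma functions.

\medskip
\noindent\textbf{Definition~1.} For $0<\gamma<2$, a function $f$ has \emph{type} $(\gamma,0)$ if $f=\L\phi$ with $|\phi(y)|\le y^{\gamma-1}/\Gamma(\gamma)$. For $-1<\gamma<0$ and $c\ge0$, it has \emph{type} $(\gamma,c)$ if $f(z)=z\L F(z)$, where $F\in C^1(0,\infty)$ and
$$
0\le-yF'(y)\le|\gamma|F(y),\qquad F(y)\le\frac{y^\gamma}{\Gamma(\gamma+1)}+\frac{c\,y^{\gamma+1}}{\Gamma(\gamma+2)}.
$$

In the second case $f(z)=F(\infty)+\int_0^\infty(e^{-zy}-1)\phi(y)dy$ with $\phi=F'$. So in both cases
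\begin{equation}\label{eq:phi}
|\phi(y)|\le\frac{y^{\gamma-1}}{|\Gamma(\gamma)|}\Bigl(1+\frac{cy}{\gamma+1}\Bigr).
\end{equation}
The power $z^{-\gamma}$ has type $(\gamma,0)$.

\begin{theorem}\label{th:decomp}
Let $d\in\{0,1/2\}$, $\gamma=\alpha-d$ and $\wt\gamma=\beta-d$. Suppose that $v(t)=f(t)\wt f(1-t)$, where $f$ and $\wt f$ have types $(\gamma,c)$ and $(\wt\gamma,\wt c)$ with $c,\wt c\le2d$. Then
$$
\bigl|I_j[v]-Q(x_j)v(x_j)\bigr|\le R(x_j)+\wt R(1-x_j),
$$
where, with the last term omitted if $c=0$,
\begin{equation}\label{eq:R}
R(x)=\frac{1+\wt c}{|\Gamma(\gamma)|\,x}\Bigl(\omega_{\gamma-1}+\frac{(\gamma-1)_+}{x}\,\omega_{\gamma-2}+\frac{c}{\gamma+1}\,\omega_\gamma\Bigr).
\end{equation}
\end{theorem}
\textbf{Proof.} Put $x=x_j$ and $v_\delta(z)=f(z+\delta)\wt f(1+\delta-z)$ with $\delta>0$. By dominated convergence, $I_j[v_\delta]\to I_j[v]$ as $\delta\to0$. Inserting (\ref{eq:Q}) and taking residues, we find that
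$$
I_j[v_\delta]-Q(x)v_\delta(x)=\frac1{2\pi i}\oint\frac{Q(z)v_\delta(z)}{x-z}\,dz
$$
for a contour surrounding $[0,1]$. The integrand is $O(|z|^{-3})$ in the strip $-\delta/2\le\Re z\le1+\delta/2$, so the contour may be replaced by the two sides of the strip. By symmetry it suffices to treat the left side.

Put $z=-s$ and write $Q(-s)\wt f(1+\delta+s)/(x+s)=\L K_\delta(s)$. The function $K_\delta$ is continuous and $K_\delta(0)=0$. By Fubini's theorem and Laplace inversion, the left side contributes
$$
-\int_0^\infty e^{-\delta y}\phi(y)K_\delta(y)\,dy.
$$
The functions $Q(-s)$ and $(1+s)Q(-s)$ are completely monotonic by Property~3. Hence Definition~1 gives $|K_\delta|\le K+\delta\,K*e^{-y}$, where $K\ge0$ is defined by
$$
\L K(s)=\frac{q(s)(1+s)^d}{x+s}\Bigl(1+\frac{\wt c}{1+s}\Bigr).
$$
In view of (\ref{eq:phi}), it remains to bound the moments of $K$. The same moments of $K*e^{-y}$ are then finite, so that term disappears as $\delta\to0$.

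We have $\L K(s)\le(1+\wt c)q(s)/x$. So for $\mu<0$,
$$
\int_0^\infty y^\mu K\,dy=\frac1{\Gamma(-\mu)}\int_0^\infty\frac{\L K(s)}{s^{\mu+1}}\,ds\le\frac{1+\wt c}{x}\,\omega_\mu.
$$
For $0<\mu=\gamma-1<1$ the middle integral diverges, and we subtract the constant Taylor term. Since $\wt c\le2d$, we have
$$
\L K(s)\ge\frac{(1+\wt c)q(s)}{x+s}\ge(1+\wt c)q(s)\Bigl(\frac1x-\frac{s}{x^2}\Bigr),
$$
with equality at $s=0$. Therefore
$$
\int_0^\infty y^\mu K\,dy=\frac{\mu}{\Gamma(1-\mu)}\int_0^\infty\frac{\L K(0)-\L K(s)}{s^{\mu+1}}\,ds\le\frac{1+\wt c}{x}\Bigl(\omega_\mu+\frac{\mu}{x}\,\omega_{\mu-1}\Bigr).
$$
These two bounds give (\ref{eq:R}). $\hfill\square$

\subsection{Factorization of the modulus}

Theorem~\ref{th:decomp} applies directly to $v=1/w$. To apply it to $v=1/D$ we separate the two endpoints by a factorization of Wiener--Hopf type. Define
$$
\S_ah(z)=\begin{cases}\displaystyle\frac{\sin\pi a}{\pi}\int_0^\infty\frac{h(s)\,ds}{s^a(s+z)},&-1<a<1,\\[12pt]
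\displaystyle h(0)z^{-a}+\frac{|\sin\pi a|}{\pi}\int_0^\infty\frac{h(0)-h(s)}{s^a(s+z)}\,ds,&1<a<2.\end{cases}
$$
The second line is the Hadamard finite part of the first. As in \cite[Section~4]{KL}, the density left after the subtraction is nonnegative, here provided that $h$ decreases. In both cases $\Im\S_ah(-s+i0)=-\sin(\pi a)s^{-a}h(s)$.

We will use a standard criterion \cite[Chapter~7]{SSV}. Suppose that $g$ is holomorphic in $\C\setminus(-\infty,0]$, positive on $(0,\infty)$, and $\Im g\le0$ in the upper half-plane. Then $g$ is a Stieltjes function, that is, $g(z)=g(\infty)+\int_{[0,\infty)}m(ds)/(s+z)$ with a measure $m\ge0$.

\begin{theorem}\label{th:factor}
There are functions $U$ and $\wt U$, holomorphic in $\C\setminus(-\infty,0]$ and positive on $(0,\infty)$, such that $f(z)=z^{-a}/U(z)$ and $\wt f(z)=z^{-b}/\wt U(z)$ satisfy $1/D(t)=f(t)\wt f(1-t)$ and
\begin{equation}\label{eq:U}
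U=1+\S_ah,\qquad h(s)=Q(-s)^2\wt f(1+s).
\end{equation}
If $a>0$, then $U$ decreases on $(0,\infty)$ and $f$ has type $(a,0)$. If $a<0$, then $f$ has type $(a,c)$ with
\begin{equation}\label{eq:c}
c=\frac{|\sin\pi a|}{\pi}\int_0^\infty s^{-a}h(s)\,ds.
\end{equation}
The corresponding statements hold for $\wt U$ and $\wt f$.
\end{theorem}
\textbf{Proof.} \emph{Step 1: continuation of $D$.} By Property~1, $D$ extends holomorphically to the plane cut along $(-\infty,0]$ and $[1,\infty)$, and $D=Q(Q-i\sqrt{2\pi}pw)$ in the upper half-plane. Put $Y(z)=z^{-a}(1-z)^{-b}D(z)$. Then $Y\to1$ at infinity, and for $s>0$
\begin{equation}\label{eq:jump}
\Im Y(-s+i0)=-\sin(\pi a)\,s^{-a}(1+s)^{-b}Q(-s)^2.
\end{equation}
Moreover, $D(-s+i0)$ is a positive multiple of $r(s)+e^{i\pi a}$, where
$$
r(s)=\frac{Q(-s)}{\sqrt{2\pi}\,p(-s)s^\alpha(1+s)^\beta}.
$$
This is a ratio of independent solutions of Jacobi's equation, so it is monotone. It is positive and $O(s^{-2N})$ at infinity, so it decreases to zero. As $z\to0$, $D(z)$ is asymptotic to a positive multiple of $z^{2\min(\alpha,0)}$, and $D(z)=Q(0)^2+O(z)$ if $\alpha>1$. For $a<1$ define
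$$
\varphi(s)=\pi^{-1}\arg\bigl(r(s)+e^{i\pi a}\bigr).
$$
This function moves monotonically from $\varphi(0)=2\min(\alpha,0)$ to $\varphi(\infty)=a$, and it has the sign of $a$.

\emph{Step 2: construction when $\min(a,b)<1$.} Let $b<1$, say. Put
\begin{equation}\label{eq:exp}
\wt U(z)=\exp\int_0^\infty\frac{b-\wt\varphi(s)}{s+z}\,ds,\qquad U(z)=\frac{Y(z)}{\wt U(1-z)}.
\end{equation}
On $(1,\infty)$ the boundary values of $Y(z)$ and $\wt U(1-z)$ have the same argument. Near $z=1$ both functions have the exact order $|1-z|^{\wt\varphi(0)-b}$. Hence $U$ is holomorphic off $(-\infty,0]$ and positive on $(0,\infty)$. By (\ref{eq:jump}), the function $U-1-\S_ah$ has no jump across the cut. It is $o(1/|z|)$ at zero and vanishes at infinity, so it is zero. The same argument applies to $\wt U$.

If also $a<1$, then $\Im(z^aU)$ has the sign of $a$ on the upper side of the cut, while $z^aU$ is $o(|z|)$ at infinity and $o(1/|z|)$ at zero. By the Phragm\'en--Lindel\"of principle, $\Im(z^aU)$ keeps this sign in the upper half-plane. So $U$ has no zeros and a bounded argument, and Poisson's formula shows that $U$ too has the exponential form in (\ref{eq:exp}). Consequently
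\begin{equation}\label{eq:logder}
-\frac{f'(z)}{f(z)}=\int_0^\infty\frac{\varphi(s)\,ds}{(s+z)^2}\qquad\text{whenever }a<1,
\end{equation}
and likewise for $\wt f$. In particular, $\wt f(z)/z$ decreases on $(0,\infty)$, so $h$ decreases by Property~3.

\emph{Step 3: construction when $a,b>1$.} Let $\mathcal X$ be the set of nondecreasing functions $g:[1,\infty)\to[0,1]$ such that $g(z)/z^2$ is nonincreasing. It is convex, and compact under locally uniform convergence. For $g\in\mathcal X$ put $h_g(s)=Q(-s)^2(1+s)^{-b}g(1+s)$. By Property~3 this function is nonincreasing. Since $\alpha>1$, it is Lipschitz uniformly in $g$.

The definition of $\S_a$ now shows that $g\mapsto1/(1+\S_ah_g)$ maps $\mathcal X$ continuously into itself. Compose this map with its tilde counterpart. The Schauder--Tychonoff theorem gives a fixed point, that is, a pair $U,\wt U$ satisfying (\ref{eq:U}) and its counterpart with nonincreasing $h,\wt h$. By (\ref{eq:jump}), the difference $Y(z)-U(z)\wt U(1-z)$ has no jumps. It is $O(|z|^{1-a})$ at $0$ and $O(|1-z|^{1-b})$ at $1$, and it vanishes at infinity. Hence it is zero.

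\emph{Step 4: the type of $f$.} For $a>0$, formula (\ref{eq:U}) shows that $U$ decreases to $1$.

Let $0<a<1$. By (\ref{eq:logder}), $f$ is completely monotonic. So is $U-1$, and hence so is $z^{-a}-f=f\cdot(U-1)$. Thus $f=\L\phi$ with $0\le\phi\le y^{a-1}/\Gamma(a)$.

Let $1<a<2$. In the first quadrant each of the functions $z^2$, $z^{2-a}$ and $z^2/(s+z)$ has a positive imaginary part. Since $h$ is nonincreasing, the same is true of $z^2U(z)$. So $1/(z^2U(z))$ is a Stieltjes function of $z^2$. As $U(\infty)=1$, there is a probability measure $m$ with
$$
f(z)=z^{1-a}\int\frac{z\,m(du)}{z^2+u^2}=\L\phi(z),\qquad\phi=\frac{y^{a-2}}{\Gamma(a-1)}*\int\cos(uy)\,m(du).
$$
Bounding the cosine by one gives $|\phi|\le y^{a-1}/\Gamma(a)$.

Let $a<0$. By (\ref{eq:U}), $1/U$ is a Stieltjes function, with the value $1$ at infinity and a measure of total mass $c$. Hence $g(z):=f(z)/z=z^{-a-1}/U(z)$ equals $\L F$, where $F$ obeys the upper bound in Definition~1. The exponential form of $U$ and the inequalities $0\le1+\varphi\le1$ show that $g$ is also a Stieltjes function. So $F$ is smooth and $F'\le0$. Finally, $\varphi$ decreases to $a$, and integration by parts in (\ref{eq:logder}) gives
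$$
-zg'(z)-(1+a)g(z)=g(z)\int_0^\infty\frac{s\,|d\varphi(s)|}{s+z}.
$$
The right side is completely monotonic, and the left side is $\L(yF'-aF)$. Hence $-yF'\le|a|F$. $\hfill\square$

\textbf{Remark.} For Bessel functions, integrals of this kind for the squared modulus go back to Nicholson and to Dixon and Ferrar. There is only one endpoint in that case, and no factorization is needed.

\section{Applications of the representations}

\subsection{Bounds for the factors}

We put $c=0$ when $a>0$. For $0<x\le1$ we write
$$
X=N^2x,\quad\wt X=N^2(1-x),\qquad
k=\begin{cases}1+2|a|/5,&a<0,\\1,&0<a<1,\\1+7(a-1)/(4X),&a>1.\end{cases}
$$
At a node $x=x_j$, Property~4 gives $X\ge\ell_a$ and $\wt X\ge\ell_b$, where
\begin{equation}\label{eq:ell}
\frac{\ell_a}{a+3/2}=1.18,\ \ 1.4,\ \ 1.56\quad\text{for}\quad a<0,\ \ 0<a<1,\ \ a>1,\quad\text{respectively.}
\end{equation}
We set $\kappa=2N^{2-a}\omega_{a-1}$; this number is estimated in Property~5. The bound $1/\Gamma\le1.13$ on $(0,\infty)$ will be used without comment.

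\begin{lemma}\label{lm:U}
If $a>0$, then
\begin{equation}\label{eq:Ubound}
0\le U(x)-1\le\frac{0.33(1+\wt c)}{X}\times\begin{cases}1,&a<1,\\(7/4)^{a-1}(1+k),&a>1.\end{cases}
\end{equation}
If $a<0$, then $1-c/x\le U(x)\le1$ and $c\le|a|(1+a)/(5N^2)\le1/180$.
\end{lemma}
\textbf{Proof.} Definition~1 gives $\wt f(z)\le(1+\wt c)z^{-b}$ for $z\ge1$. Let $0<a<1$. Then $h(s)/(x+s)\le(1+\wt c)\omega_0q(s)/x$. H\"older's inequality and (\ref{eq:ratios}) give $\omega_0\le\omega_{a-1}^a\omega_a^{1-a}\le(2N^2)^{1-a}\omega_{a-1}$. So
$$
U(x)-1\le\frac{(1+\wt c)\,\omega_0\,\omega_{a-1}}{\Gamma(a)\,x}\le\frac{(1+\wt c)\kappa^22^{1-a}}{4\Gamma(a)X}.
$$
By (\ref{eq:kappa}), $\kappa^22^{1-a}/\Gamma(a)\le1.08^2\cdot1.13\cdot a\,2.25^{1-a}\le1.32$, as required.

Let $a>1$. The function $z^{2\beta}\wt f(z)=z^{b+1}/\wt U(z)$ is nondecreasing. For $b>0$ this holds because $\wt U$ decreases. For $b<0$ it follows from (\ref{eq:logder}) and $\wt\varphi\le2\beta$. Thus $h(s)\ge\wt f(1)q(s)^2$, with equality at $s=0$, and
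\begin{align*}
U(x)-1&=\frac{|\sin\pi a|}{\pi}\int_0^\infty\Bigl(\frac{h(0)}{x}-\frac{h(s)}{x+s}\Bigr)\frac{ds}{s^a}\\
&\le(1+\wt c)\,\omega_0\frac{|\sin\pi a|}{\pi}\int_0^\infty\Bigl(\frac{2(q(0)-q(s))}{x}+\frac{sq(s)}{x^2}\Bigr)\frac{ds}{s^a}\\
&=\frac{(1+\wt c)\,\omega_0}{\Gamma(a)\,x}\Bigl(2\omega_{a-1}+\frac{a-1}{x}\,\omega_{a-2}\Bigr).
\end{align*}
Now (\ref{eq:Ubound}) follows from $\omega_0\le\omega_{a-1}^{2-a}\omega_{a-2}^{a-1}$, (\ref{eq:ratios}) and $\kappa\le1.08$.

Let $a<0$. The bounds for $U$ are immediate from (\ref{eq:U}). Put $Z=s^{-a}(1+s)^{-b}Q(-s)^2$ and $s=\sinh^2(\tau/2)$. By Property~2,
$$
Z_{\tau\tau\tau}=4VZ_\tau+2V_\tau Z,\qquad V=N^2+\frac{a(a+1)}{4s}-\frac{b(b+1)}{4(1+s)}.
$$
Multiply by $s$ and integrate by parts over $\tau>0$, using $s_{\tau\tau\tau}=s_\tau$. The boundary terms vanish, because $Z$ behaves like $\tau^{1-2|\alpha|}$ at zero and like $e^{-2N\tau}$ at infinity. The result is
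$$
\int_0^\infty\Bigl(4N^2-1+\frac{a(a+1)}{2s}-\frac{b(b+1)(2+s)}{2(1+s)^2}\Bigr)Z\,ds=0.
$$
Since $b(b+1)\le6$ and $N\ge3$, the probability density proportional to $Z/s$ has mean at most
$$
c_0=\frac{|a|(1+a)}{2(4N^2-7)}\le\frac{0.156\,|a|(1+a)}{N^2}<0.005.
$$
We have $U(0)=0$ because $Y(0)=0$. Hence, by (\ref{eq:U}) and (\ref{eq:c}), $c$ is the mean of the probability density proportional to $Z/(s\wt U(1+s))$. If $b<0$, then $1/\wt U$ decreases, and so $c\le c_0$. If $b>0$, then $N^2>12$, and (\ref{eq:Ubound}) gives $c\le c_0\wt U(1)\le c_0(1.11+0.11c)$. In both cases $c\le1.12c_0$. $\hfill\square$

For $a>0$ and $X\ge\ell_a$, substitution in (\ref{eq:Ubound}) gives
\begin{equation}\label{eq:Unum}
\begin{gathered}
k\le1.321,\qquad U(x)\le1.25,\qquad U(x)\le1.13\ \text{ if }X\ge10,\\
U(x)\le1.104\ \text{ if }X\ge12,\text{ or if }a<1\text{ and }X\ge8.
\end{gathered}
\end{equation}

We also need some elementary inequalities. For $A,B,x\in[0,1]$, concavity gives
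\begin{equation}\label{eq:convex}
A(1-x)^B+Bx^A\le A(1-Bx)+B\bigl(1-A(1-x)\bigr)=A+B-AB\le1.
\end{equation}
Next, put $\ell=0.59(1+2u)$ and $P(u)=u(1-u)(1.4-0.4u)$ for $0<u<1$. Then
\begin{equation}\label{eq:P}
u(1-u)\le0.228\,\ell,\qquad P(u)\le0.35,\qquad P(u)\,\ell^{(u-3)/2}\le0.3.
\end{equation}
The first bound holds because the maximum of $u(1-u)/(1+2u)$ is $1-\sqrt3/2$, and the second is obvious. If $\ell\ge1$, then $1.4-0.4u<1.27$, and the third bound follows from the first. If $\ell<1$, then $u<0.35$ and $\ell^{(3-u)/2}\ge\ell^{3/2}\ge(3\ell-1)/2$. Hence
$$
0.3\,\ell^{(3-u)/2}-P(u)\ge1.66u^2-0.869u+0.1155>0.
$$
Finally, a function of the form $u\mapsto(A+Bu)^{(u-u_0)/2}$ with $A,B>0$ is log-convex on $[0,u_0]$. So on any subinterval it is largest at an endpoint.

\subsection{Gauss--Kronrod formulas}

\begin{theorem}\label{th:kronrod}
Suppose that $(\alpha,\beta)$ lies in the hexagon \emph{(\ref{eq:hexagon})}. Then for every $n\ge1$ the zeros of $E$ are real, simple and interlace with those of $p$, and all the weights of the Gauss--Kronrod formula are positive.
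\end{theorem}
\textbf{Proof.} For $n\le2$ use Lemma~\ref{lm:criterion} and Property~6. For $n\ge3$ we prove that $\rho=\rho_j[1/D]$ satisfies $|\rho|\le0.99$. Since $\rho=E(x_j)Q(x_j)-2$ is continuous in $(\alpha,\beta)$, we may assume (\ref{eq:generic}).

Put $x=x_j$ and apply Theorem~\ref{th:decomp} with $d=1/2$ to the factorization in Theorem~\ref{th:factor}. We have $Q(x)^2=x^a(1-x)^bU(x)\wt U(1-x)$. Using (\ref{eq:ratios}) and Lemma~\ref{lm:U}, we obtain
\begin{equation}\label{eq:main}
|\rho|\le\sqrt{U(x)\wt U(1-x)}\,(T+\wt T),\qquad T=\frac{(1+\wt c)\kappa k}{2|\Gamma(a)|}X^{a/2-1}(1-x)^{b/2}.
\end{equation}
Here $\wt T$ is obtained by interchanging $a$ with $b$ and $x$ with $1-x$. By symmetry there are three cases.

\emph{Case 1: $a,b>0$.} Here $c=\wt c=0$. If $a<1$, then $\kappa\le1.145$ and, by log-convexity, $X^{a/2-1}\le(2.1+1.4a)^{a/2-1}\le0.54$. If $a>1$, then $\kappa\le1.08$ and $X^{a/2-1}/a\le3.9^{a/2-1}/a\le0.507$. Therefore
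$$
\frac{\kappa kX^{a/2-1}}{\Gamma(a+1)}\le1.13\max(1.145\cdot0.54,\ 1.08\cdot1.321\cdot0.507)<0.82.
$$
So $T\le0.82\,(a/2)(1-x)^{b/2}$, and $T+\wt T\le0.82$ by (\ref{eq:convex}). We may assume that $x\ge1/2$. Then $X\ge8$, and $X\ge10$ if $a>1$. By (\ref{eq:Unum}), $|\rho|\le0.82\sqrt{1.13\cdot1.25}<0.98$.

\emph{Case 2: $b<0<a$.} Put $u=b+1$. The condition $a-b\le2$ says that $u\ge a-1$. We have $c=0$, $\wt U\le1$, $\wt\kappa\le1.214$ and $1/|\Gamma(b)|\le1.13u(1-u)$. Hence
\begin{equation}\label{eq:Ttilde}
\wt T\le0.686\,P(u)\wt X^{(u-3)/2}.
\end{equation}
Put $W=N^2x(1-x)=X\wt X/(X+\wt X)$. Then $X^{a/2-1}(1-x)^{b/2}=X^{(a-b-2)/2}W^{b/2}$. Since $X\ge2.1$ and $a-b-2\le-(1-a)_+$, inequality (\ref{eq:kappa}) gives $\kappa X^{(a-b-2)/2}\le1.08$. Thus
\begin{equation}\label{eq:T}
T\le0.544\,k\,W^{(u-1)/2}/\Gamma(a).
\end{equation}
If $\wt X\ge4$, then $W>1$. So $T\le0.813$ and $\wt T\le0.061$, and $|\rho|\le0.874\sqrt{1.25}<0.98$.

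Let $\wt X<4$. Then $X>8$, and $X>12$ if $a>1$, so $U(x)\le1.104$. By (\ref{eq:P}) and (\ref{eq:Ttilde}), $\wt T\le0.206$. Since $N\ge3.5$,
$$
W=\wt X(1-\wt X/N^2)\ge\ell_b(1-\ell_b/12.25)\ge0.56+0.95u,
$$
where the last step follows from concavity in $u$. Further, $a-1\le u$ and the convexity of $\log\Gamma$ give $k/\Gamma(a)\le e^{0.15u}\min(e^{0.58u},1.13)$. Use the first term of the minimum on $[0,1/4]$ and the second on $[1/4,1]$. The resulting majorants of $kW^{(u-1)/2}/\Gamma(a)$ are log-convex. Their endpoint values are below $1.337$, $1.31$ and $1.28$, $1.32$, respectively. So $T\le0.728$ by (\ref{eq:T}), and $|\rho|\le0.934\sqrt{1.104}<0.99$.

\emph{Case 3: $a,b<0$.} Here $U,\wt U\le1$ and $\kappa\le1.41$. With $u=a+1$ we get
$$
T\le0.81\,P(u)X^{(u-3)/2}(1-x)^{-1/2}.
$$
If $x\le1/2$, then $T\le0.81\cdot0.3\sqrt2<0.35$. If $x>1/2$, then $X\ge4.5$ and $X^{-1}(1-x)^{-1/2}=(xX\wt X)^{-1/2}<1$, so again $T<0.35$. The same holds for $\wt T$, and $|\rho|<0.7$. $\hfill\square$

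\subsection{Cotes numbers}

\begin{theorem}\label{th:cotes}
Let $\alpha,\beta\ge-1/2$. The Cotes numbers \emph{(\ref{eq:cotes})} are positive for all $n$ and $j$ if and only if $\max(\alpha,\beta)\le3/2$.
\end{theorem}
\textbf{Proof.} Positive interpolatory formulas converge for every continuous function. So necessity follows from the theorem of Szeg\H{o} quoted in the introduction.

Let $\alpha,\beta\le3/2$. For $n\le2$ use Property~6. For $n\ge3$ we prove that $\rho=\rho_j[1/w]$ satisfies $|\rho|\le0.995$, and by continuity we may assume (\ref{eq:generic}). Put $x=x_j$. Theorem~\ref{th:decomp} with $d=0$ and $f(z)=z^{-\alpha}$, together with (\ref{eq:ratios}) and (\ref{eq:kappa0}), gives
$$
|\rho|\le\frac{\kappa_0\,(T+\wt T)}{\sqrt{U(x)\wt U(1-x)}},\qquad\kappa_0=\frac{1.01}{1-\sigma^2/N^2},
$$
where now
$$
T=\frac{k_0\,X^{(a-1)/2}(1-x)^{(b+1)/2}}{\sqrt\pi\,|\Gamma(\alpha)|},\qquad k_0=1+\frac{9(\alpha-1)_+}{8X}\le1.161.
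$$
By Lemma~\ref{lm:U} and (\ref{eq:P}), $U(x)\ge0.954$, and $U(x)\ge1$ if $\alpha>1/2$. If $\alpha>0$, then $X>1$. If $\alpha<0$, then $1/|\Gamma(\alpha)|\le1.13/4$ and $X\ge0.59$, so that
\begin{equation}\label{eq:Tneg}
T\le0.1594\max(X^{-1},X^{-3/4})\le0.2702.
\end{equation}

\emph{Case 1: $\alpha,\beta>0$.} Here $|\sigma|/N\le1/5$, so $\kappa_0\le1.053$. The convex function $(a+1)\Gamma(\alpha)=\Gamma(\alpha+1)+\Gamma(\alpha)/2$ is at least $1.38$ for $\alpha<1$, and it increases from $3/2$ for $\alpha\ge1$. Hence $T\le0.92\,\frac{a+1}2(1-x)^{(b+1)/2}$. By (\ref{eq:convex}), $|\rho|\le0.92/0.954<0.97$.

\emph{Case 2: $\beta<0$ and $\alpha<1$.} Here $|\sigma|/N\le1/3$, so $\kappa_0\le1.137$. Also $T\le1/\sqrt\pi<0.5642$. Therefore $|\rho|\le1.137\,(0.5642+0.2702)/0.954<0.995$.

\emph{Case 3: $\beta<0$ and $\alpha>1$.} Here $|\sigma|\le1/4$ and $N^2>14$, so $\kappa_0\le1.015$. Also $T\le0.638k_0$. If $\wt X\ge2$, then $\wt T\le0.095$ by (\ref{eq:Tneg}), and $T+\wt T<0.84$. If $\wt X<2$, then $X>12$ and $k_0\le1.047$, so $T+\wt T<0.94$. Therefore $|\rho|\le1.015\cdot0.94/\sqrt{0.954}<0.98$. $\hfill\square$

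\section{Parameters outside the hexagon}

\begin{theorem}\label{th:sharp}
Suppose that $\alpha,\beta\ge-1/2$ and that \emph{(\ref{eq:hexagon})} fails. Then the Gauss--Kronrod formula is not positive for large $n$.
\end{theorem}
\textbf{Proof.} We may assume that $a\ge b$. If $b\ge0$, then $\alpha>5/2$, and the theorem of Peherstorfer and Petras \cite{PP03} quoted in the introduction applies. There remains the case
$$
-1\le b<0,\qquad a>b+2\ge1.
$$
By Lemma~\ref{lm:criterion}, positivity requires $I_j=I_j[1/D]$ to have the sign of $p'(x_j)$, which alternates with $j$. We show that $I_{n-1}$ and $I_n$ are both negative for large $n$.

Let $j\in\{n-1,n\}$ and $x_i=\sin^2(\theta_i/2)$. In the notation of Property~7,
$$
\pi\eta_nI_j=\int_0^\pi\frac{\sin^{1-a}(\theta/2)\cos^{1-b}(\theta/2)}{x_j-\sin^2(\theta/2)}\;\Im\frac{\eta_n}{H(\theta)}\,d\theta.
$$
The numbers $N\theta_1$, $N(\pi-\theta_n)$ and $N(\pi-\theta_{n-1})$ have positive limits \cite[Section~8.1]{SzegoBook}. Fix $\delta>0$ below half of each limit, and a large $L$ above twice each limit. We split the integral into five parts.

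On $(0,\delta/N)$ the integrand is negative, because $p>0$ there. By Property~7, the integral over $(\delta/N,L/N)$, divided by $N^{a-2}$, tends to
$$
-2^{a-1}J(\delta,L),\qquad J(\delta,L)=\int_\delta^L\frac{\xi^{1-a}\sin\vartheta}{M}\,d\xi=\int_{\vartheta(\delta)}^{\vartheta(L)}\xi^{1-a}M\sin\vartheta\,d\vartheta.
$$

On $(L/N,\pi-L/N)$ the integrand is $\Im(ge^{-iN\theta})$, where by Property~7
$$
|g|+\min(\theta,\pi-\theta)|g'|=O\bigl(\theta^{1-a}(\pi-\theta)^{-1-b}\bigr)
$$
uniformly in large $L$. One integration by parts bounds this part by $O(N^{a-2}L^{1-a})+O(N^b\log N)$.

On $(\pi-L/N,\pi-\delta/N)$ the derivative of $\eta_n/H$ is $O(N)$, and $\Im(\eta_n/H)$ vanishes at $\theta_j$. So the integrand is $O(N^{1+b})$, and this part is $O(N^b)$.

On $(\pi-\delta/N,\pi)$ the first factor of the integrand is $O(N^{1+b})$. The argument of $H$ varies there by at most $\pi$, since $p$ does not vanish. By (\ref{eq:wronskian}), the integral of $|\eta_n/H|^2$ over this interval is $O(1/N)$. The Cauchy--Schwarz inequality shows that this part is also $O(N^b)$.

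Since $b<a-2$, we conclude that
$$
\limsup_{n\to\infty}N^{2-a}\pi\eta_nI_j\le-2^{a-1}J(\delta,L)+O(L^{1-a}).
$$
The amplitude $\xi^{1-a}M$ decreases strictly to zero, so $J(\delta,L)$ has a positive limit as $\delta\to0$ and $L\to\infty$. Hence $I_j<0$ for large $n$. $\hfill\square$

\textbf{Remark.} Theorems~\ref{th:kronrod} and \ref{th:sharp} together give the characterization (\ref{eq:hexagon}). We have not treated the range $\min(\alpha,\beta)<-1/2$. Nor have we treated the separate question, also studied in \cite{GN}, of whether the two extreme zeros of $E$ lie in $[0,1]$.

\section{Appendix. Properties of Jacobi functions}

Standard formulas for Jacobi polynomials are taken from \cite[Chapter~IV]{SzegoBook}. In Properties~3--5 we assume (\ref{eq:generic}), so that $N\ge4+\sigma\ge3$.

\textbf{Property~1.} We have $\wt Q(z)=(-1)^{n+1}Q(1-z)$. For $0<t<1$, $Q(t+i0)-Q(t-i0)=i\sqrt{2\pi}\,p(t)w(t)$. By orthogonality,
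$$
\sqrt{2\pi}\,p(z)Q(z)=\int_0^1\frac{p(t)^2w(t)}{t-z}\,dt\sim-\frac1z\qquad(z\to\infty).
$$
So $Q$ has no zeros off $[0,1]$. Its boundary values on $(0,1)$ do not vanish either, since $Q(x_j)=\lambda_jp'(x_j)/\sqrt{2\pi}$. As $z\to0$, $Q(z)$ tends to $Q(0)>0$ if $\alpha>0$, and to infinity otherwise. Thus $1/Q$ is bounded near $[0,1]$. For $\alpha\notin\Z$ we have $Q(z)=A(z)+(-z)^\alpha B(z)$ near zero, with $A$ and $B$ holomorphic and $B(0)\ne0$.

\textbf{Property~2.} The functions $p$ and $Q/w$ are independent solutions of Jacobi's equation. With $t=\sin^2(\theta/2)$ in the upper half-plane, the function $H(\theta)=t^{-a/2}(1-t)^{-b/2}Q(t)$ satisfies
\begin{equation}\label{eq:ode}
H''+\Bigl(N^2-\frac{a(a+1)}{4t}-\frac{b(b+1)}{4(1-t)}\Bigr)H=0.
\end{equation}

\textbf{Property~3.} Binomial expansion in (\ref{eq:Q}) gives, for $s>0$,
$$
Q(-s)=C\sum_{i=0}^\infty\frac{(n+1)_i}{i!}\,\frac{\Gamma(n+\alpha+1)\Gamma(n+\beta+1+i)}{\Gamma(2N+1+i)}\,(1+s)^{-n-1-i}.
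$$
So $(1+s)^\gamma Q(-s)$ is the Laplace transform of a nonnegative function for every $\gamma<n+1$. Termwise integration and Gauss's summation formula give
\begin{equation}\label{eq:moments}
\omega_\mu=C\,\frac{\Gamma(n+\alpha+1)\,\Gamma(n+\beta+1+\mu)\,\Gamma(\alpha-\mu)}{\Gamma(n+\alpha+\beta+1)\,\Gamma(n+\alpha+1-\mu)},\qquad-n-\beta-1<\mu<\alpha.
\end{equation}
In other words, $\omega$ is a multiple of a Meijer $G$ function. It follows that $\omega_{\mu-1}/\omega_\mu=(\alpha-\mu)/[N^2-(\alpha-\mu-\sigma)^2]$. In particular,
\begin{equation}\label{eq:ratios}
\frac{\omega_a}{\omega_{a-1}}\le2N^2,\qquad\frac{\omega_{a-2}}{\omega_{a-1}}\le\frac7{4N^2}\ \ (a>1),\qquad\frac{\omega_{\alpha-2}}{\omega_{\alpha-1}}\le\frac9{8N^2}\ \ (\alpha>1).
\end{equation}

\textbf{Property~4.} We have $N^2x_1\ge\ell_a$, with $\ell_a$ as in (\ref{eq:ell}). This is an Euler--Rayleigh bound. Put $\Lambda=n(n+\alpha+\beta+1)$. The first three coefficients of $p$ give
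$$
\frac1{x_1^2}\le\sum_j\frac1{x_j^2}=\frac{\Lambda\bigl(\Lambda+(\alpha+1)(\alpha+\beta+2)\bigr)}{(\alpha+1)^2(\alpha+2)}\le\frac{\bigl(N^2+(\alpha+1)(\alpha+3)/4\bigr)^2}{(\alpha+1)^2(\alpha+2)}.
$$
With $u=a+1$ we have $2N\ge6+u$ and $(u+\frac12)(u+\frac52)\le(0.035+0.075u)(6+u)^2$. Hence
$$
\frac{N^2x_1}{a+3/2}\ge\frac{\sqrt{u+3/2}}{1.035+0.075u}.
$$
The right side increases on $[0,3]$, and it exceeds $1.18$, $1.4$ and $1.56$ at $u=0,1,2$.

\textbf{Property~5.} The number $\kappa=2N^{2-a}\omega_{a-1}$ satisfies
\begin{equation}\label{eq:kappa}
\kappa\le1.41,\qquad\text{and}\qquad\kappa\le1.08\cdot1.06^{(1-a)_+}\ \text{ if }a+b\ge-1.
\end{equation}
Moreover, for $\alpha,\beta\le3/2$,
\begin{equation}\label{eq:kappa0}
\sqrt\pi\,N^{1-a}\omega_{\alpha-1}\le\frac{1.01}{1-\sigma^2/N^2}.
\end{equation}
To prove this, put $\Theta(L,g)=\Gamma(L+\frac{1+g}2)/\Gamma(L+\frac{1-g}2)$ for $L\ge2$ and $0<|g|\le2$. Then $g^{-1}\log\Theta$ is the mean of the concave digamma function $\psi$ over an interval of length $|g|$ centered at $L+1/2$. So it decreases in $|g|$. We have $\Theta(L,1)=L$, $\Theta(L,2)=L^2-1/4$ and the classical bound $\psi(L+1/2)<\log L+1/(24L^2)$. Therefore
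\begin{equation}\label{eq:Theta}
L^2-\tfrac14\le\Theta(L,g)^{2/g}\le L^2+\tfrac1{10},\qquad\text{and}\qquad\Theta(L,g)^{2/g}\ge L^2\ \text{ if }|g|\le1.
\end{equation}
Put $y_1=\sigma-1/4$ and $y_2=(1-b)/2$. Formula (\ref{eq:moments}) reads
$$
4\omega_{a-1}^2=N\prod_\pm\Theta(N\pm y_1,-\tfrac32)\,\Theta(N\pm y_2,a-1),\qquad
\pi\omega_{\alpha-1}^2=\frac{N\prod_\pm\Theta(N\pm\beta/2,\alpha)}{(N^2-\sigma^2)^2}.
$$
Let $\Pi(y)=\prod_\pm\bigl(1-(y\pm\frac12)^2/N^2\bigr)$. By (\ref{eq:Theta}),
$$
\kappa\le\Pi(y_1)^{-3/8}\times\begin{cases}\Pi(y_2)^{(a-1)/4},&a<1,\\(1+0.1/N^2)^{1/2},&a>1.\end{cases}
$$
Since $|y_2|\le1$, we have $\Pi(y_2)\ge0.729$, and $\Pi(y_2)\ge0.799$ if $\sigma\ge-1/2$. To bound $\Pi(y_1)$ from below, replace $N$ by $4+\sigma$. The result is log-concave in $1/(4+\sigma)$, and it exceeds $0.618$, $0.86$ and $0.822$ at $\sigma=-1,-1/2,2$. Since $N\ge4$ for $a>1$, this proves (\ref{eq:kappa}).

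Similarly, $N^{-\alpha}\prod_\pm\Theta(N\pm\beta/2,\alpha)^{1/2}$ is at most $(1+0.1/9)^{3/4}$ if $\alpha>0$. If $\alpha<0$, it is at most $(1-(3/16)^2)^{-1/4}$, because $|\beta|/(2N)\le3/16$. Both numbers are below $1.01$, which proves (\ref{eq:kappa0}).

\textbf{Property~6.} If $n\le2$ and (\ref{eq:hexagon}) holds, then $\rho_j[v]>-1$ for $v=1/w$ and for $v=1/D$. This is trivial for $n=1$. For $n=2$ it says that the mean of the normalized weight $wv$ lies strictly between the two nodes.

Pass to the variable $1-2t$ and put $\varsigma=\alpha+\beta$. The diagonal recurrence coefficients are
$$
m_0=\frac{\beta-\alpha}{\varsigma+2},\qquad m_i=\frac{m_0\,\varsigma(\varsigma+2)}{(2i+\varsigma)(2i+\varsigma+2)}\quad(i\ge1),
$$
and we may assume that $m_0\ge0$. For $v=1/w$ the mean is $\mu=0$. For $v=1/D$ it is $\mu=m_3$. Indeed, by Property~1 and the constancy of the Casoratian, the ratio $Q_{n+1}/Q_n$ of consecutive functions (\ref{eq:Q}) is a multiple of the Stieltjes transform of $w/D$. By the recurrence, it is also a multiple of $1/(z-m_{n+1}+O(1/z))$.

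The value of the monic quadratic at $\mu$ is
$$
(m_0-\mu)(m_1-\mu)-\frac{1-m_0^2}{\varsigma+3}.
$$
If $\varsigma\le0$, then $m_1\le\mu\le m_0$, and the value is negative. If $\varsigma>0$, then $0\le\mu\le m_1\le m_0$, and the product is at most $m_0^2\varsigma/(\varsigma+4)$. The value is again negative, because $m_0^2(\varsigma+1)\le4(\varsigma+1)/(\varsigma+2)^2<1$.

\textbf{Property~7.} Fix $\alpha$ and $\beta$. The function $H$ of Property~2 is the solution of (\ref{eq:ode}) in the strip $0<\Re\theta<\pi$ that decays as $\Im\theta\to+\infty$. The Liouville--Green bound along vertical rays \cite[Chapter~6]{Olver} gives
$$
H(\theta)=\eta_ne^{i(N\theta-\pi a/2)}\bigl(1+\varepsilon(\theta)\bigr),\qquad|\varepsilon(\theta)|\le e^{A/(N\Delta)}-1.
$$
Here $\eta_n>0$, $\Delta=\min(\Re\theta,\pi-\Re\theta)$, and $A$ depends only on $\alpha$ and $\beta$. By Cauchy's estimate, $\varepsilon'=O(N^{-1}\Delta^{-2})$ for $N\Delta\ge1$. Evaluating the Wronskian of $H$ and $\overline H$ at $\pi/2$, we get
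\begin{equation}\label{eq:wronskian}
|H|^2(\arg H)'=\eta_n^2N(1+o(1))\quad\text{on }(0,\pi).
\end{equation}
The functions $H(\xi/N)/\eta_n$ form a normal family in $\Re\xi>0$. Every limit solves Bessel's equation in normal form and inherits the bound for $\varepsilon$. Hence, locally uniformly,
$$
H(\xi/N)/\eta_n\to\sqrt{\pi\xi/2}\,\bigl(-Y_\alpha(\xi)+iJ_\alpha(\xi)\bigr)=:M(\xi)e^{i\vartheta(\xi)}.
$$
The analogous statement holds at $\theta=\pi$, and the limits do not vanish for $\xi>0$. For $\alpha>1/2$ we have $\vartheta(0)=0$ and $\vartheta'=M^{-2}$, and $M$ decreases to $1$ by Nicholson's formula \cite[Section~13.74]{Watson}.

\end{document}
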